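\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FD}{\FF_{\mathcal{D}}}
\newcommand{\FC}{\FF_{\mathcal{C}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\mathcal{V}\m{ar}}
\newcommand{\dht}{\m{dh}}
\newcommand{\lto}{\rightharpoonup}
\newcommand{\dto}{\rightharpoonup_{\rhd}}
\newcommand{\dn}[1]{{\downarrow_{#1}}}
\newcommand{\up}[1]{{\uparrow_{#1}}}

\title{Exact Complexity Transformations\\ for Conditional Term Rewriting}
\author{Claude}
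\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kop, Middeldorp, and Sternagel defined a complexity measure for conditional
rewriting that includes the work spent on failing conditions. They showed that
it is preserved by a transformation into context-sensitive rewriting with
cost-free administrative rules, provided all patterns are linear and only
encoded start terms are considered. We remove the linearity assumption. We then
remove the replacement map and the restriction on start terms: every finite
system in their class has exactly the same derivational and runtime complexity
functions as some finite linear rewrite system with administrative rules.
Finally we prove that administrative rules cannot be avoided, even if
complexity is to be preserved only up to a computable function.
\end{abstract}

\section{Introduction}

A conditional rewrite rule can be expensive even when it turns out not to
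apply. Kop, Middeldorp, and Sternagel~\cite{KMS15,KMS17} built this observation
into a notion of derivational and runtime complexity for a class of
constructor-based conditional rewrite systems, called CCTRSs. Their main result
\cite[Theorems~5.11 and~5.12]{KMS17} is that a transformation $\Xi$ into
unconditional rewriting preserves derivation heights. To our knowledge it has
not been strengthened since. It comes with four qualifications:
\begin{enumerate}
\item[(i)] left-hand sides of rules and right-hand sides of conditions must be
linear;
\item[(ii)] the resulting system is context-sensitive;
\item[(iii)] only encodings of original terms are admitted as start terms, so
the usual complexity functions of the resulting system give only upper bounds;
\item[(iv)] the resulting system has \emph{administrative} rules, which are not
counted.
\end{enumerate}
In this paper we show that (i), (ii), and (iii) can be removed simultaneously,
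and that (iv) cannot be removed at all.

\paragraph{Contribution.}
We first extend $\Xi$ to a transformation $\Xi^+$ that preserves derivation
heights for all CCTRSs and maps finite systems to finite left-linear ones
(Theorem~\ref{thm:xi}). This settles the problem of linearity raised in
\cite[Section~9.3]{KMS17}, where the suggested remedies give up either
completeness or finiteness.

Next we construct, for every finite CCTRS $\RR$, a finite linear system $\Ss$
with administrative rules and without a replacement map such that
\[
\m{dc}_\Ss(n) = \m{cdc}_\RR(n) \qquad\text{and}\qquad
\m{rc}_\Ss(n) = \m{crc}_\RR(n) \qquad\text{for all $n$,}
\]
and $\Ss$ is terminating if and only if $\RR$ is quasi-decreasing
(Corollary~\ref{cor:main}). The left-hand sides are the standard complexity
functions, taken over the whole signature of $\Ss$. Unlike $\Xi^+(\RR)$, the
system $\Ss$ simulates a Turing machine and is not meant as input for tools.

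One would like to have the same result, at least up to constant factors, with
every rule counted. We disprove this. It fails for confluent quasi-decreasing
CCTRSs with linear patterns, and it still fails if constant factors are
replaced by any given computable function (Theorem~\ref{thm:gap}).

\paragraph{Organization.}
Section~\ref{sec:prelim} recalls conditional complexity, and
Section~\ref{sec:analysis} illustrates the obstacles by examples. The three
results are proved in Sections~\ref{sec:xi}, \ref{sec:full},
and~\ref{sec:gap}, with one lemma deferred to the appendix. Related work and
open questions are discussed in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Our notation for rewriting follows \cite{BN98,O02}. The signature $\FF$ is the
disjoint union of the defined symbols $\FD$ and the constructors $\FC$, and it
contains a constant. Start terms are ground, as in the completeness theorem of
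\cite{KMS17}. A term is \emph{basic} if its root is its only defined symbol. A
\emph{replacement map} declares some argument positions of each symbol
\emph{active} and the others \emph{frozen}; no step may take place inside a
frozen argument.

In a \emph{weighted} TRS $\Ss$ every rule has cost $1$ or cost $0$, and the
latter rules are called \emph{administrative}. The derivation height
$\dht_\Ss(u)$ is $\infty$ if $u$ is non-terminating, and otherwise the largest
cost of a reduction from $u$. We write $\m{dc}_\Ss(n)$ for the maximum of
$\dht_\Ss(u)$ over all ground terms $u$ over the signature of $\Ss$ with
$|u| \leqslant n$. Restricting $u$ to basic terms of $\Ss$ gives
$\m{rc}_\Ss(n)$. We let $\max \varnothing = 0$.

\paragraph{Conditional systems.}
A rule of a \emph{CCTRS} $\RR$ has the form
\[
\rho\colon\ f(\ell_1,\dots,\ell_n) \to r \ \Leftarrow\
a_1 \approx b_1,\dots,a_k \approx b_k
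\]
where a condition $a \approx b$ asks that $a$ rewrites to $b$. We write $b_0$
for the tuple $(\ell_1,\dots,\ell_n)$, treated as a term with a constructor at
the root, and $a_{k+1}$ for $r$. The \emph{patterns} $b_0,\dots,b_k$ must be
pairwise variable-disjoint constructor terms, and
$\Var(a_i) \subseteq \Var(b_0,\dots,b_{i-1})$ for $1 \leqslant i \leqslant k+1$.
As in \cite{KMS17}, the set $\RR{\restriction}f$ of rules for $f$ is assumed
finite for each $f$. We call $\RR$ \emph{strong} if all patterns are linear, and
\emph{finite} if $\RR$ and $\FF$ are finite.

\paragraph{Labeled reduction.}
The following definitions are from \cite[Section~4]{KMS17}. The signature $\GG$
consists of $\FC$ and the symbols $f_R$ with $f \in \FD$ and
$R \subseteq \RR{\restriction}f$. The label $R$ lists the rules that remain to
be tried. The term $\bar t$ is obtained from $t$ by labeling each defined
symbol $f$ with $\RR{\restriction}f$. Constructors and symbols $f_\varnothing$
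are \emph{rigid}, and a \emph{labeled normal form} contains only rigid function
symbols. A term \emph{refutes} a pattern $p$ if it is an instance of a linear
labeled normal form, with fresh variables, that does not unify with $p$.

A step $s \lto t$ selects a subterm $f_R(\vec s\,)$ and a rule $\rho \in R$, and
is of one of three kinds.
\begin{itemize}
\item In a \emph{$\bot$-step}, $\vec s$ refutes $b_0$, and $\rho$ is removed
from the label.
\item In a \emph{successful step}, $\vec s = b_0\sigma$ and
$\bar a_i\sigma \lto^* b_i\sigma$ for $1 \leqslant i \leqslant k$. The subterm
is replaced by $\bar r\sigma$.
\item In a \emph{failed step}, $\vec s = b_0\sigma$ and for some
$1 \leqslant j \leqslant k$ we have $\bar a_i\sigma \lto^* b_i\sigma$ for
$1 \leqslant i < j$ and $\bar a_j\sigma \lto^* v$, where $v$ refutes $b_j$.
Again $\rho$ is removed from the label.
\end{itemize}
The evaluations of the conditions are part of a step. The \emph{cost} of a
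reduction is its number of successful steps at all levels of nesting. We also
need its \emph{length}: a step that evaluates $j$ conditions contributes $j+1$
plus the lengths of these evaluations.

We write $s \dto \bar a_j\sigma$ if $1 \leqslant j \leqslant k$,
$\vec s = b_0\sigma$, and $\bar a_i\sigma \lto^* b_i\sigma$ for
$1 \leqslant i < j$.\footnote{The index range in
\cite[Definition~4.10]{KMS17} omits the first condition. This is a misprint, as
Example~4.17 of that paper shows.} A labeled term $s$ is \emph{well-founded} if
it starts no infinite sequence of $\lto$ and $\dto$ steps. In that case
$\dht(s)$ is the largest cost of a reduction from $s$; otherwise
$\dht(s) = \infty$. For $t \in \TT(\FF)$ let $\dht_\RR(t) = \dht(\bar t\,)$. The
maxima of $\dht_\RR$ over all terms and over all basic terms of size at most $n$
are $\m{cdc}_\RR(n)$ and $\m{crc}_\RR(n)$.

By \cite[Lemma~4.16]{KMS17}, $\bar t$ is well-founded if and only if $t$ is
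quasi-decreasing. Instances of a term that is not quasi-decreasing are not
quasi-decreasing either. So $\RR$ is \emph{quasi-decreasing} if and only if all
$\bar t$ with $t \in \TT(\FF)$ are well-founded.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Well-foundedness is inherited by subterms and by successors under $\lto$
and $\dto$.
\item A well-founded term $s$ has only finitely many reductions, and one of them
ends in a labeled normal form. Every partial evaluation of the conditions of a
rule in $s$ can be continued to a successful or a failed step.
\item If $\RR$ is finite then $\dht_\RR$ is a partial computable function, with
$\infty$ read as undefined.
\item $\dht_\RR(f(t_1,\dots,t_n)) \geqslant \sum_i \dht_\RR(t_i)$, with equality
if $f \in \FC$.
\end{enumerate}
\end{lem}

\begin{proof}
A $\lto$ step in a subterm lifts to the whole term, and a $\dto$ step from a
subterm is one from the whole term. This gives (1) and the inequality in (4).
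A term with a constructor root has no other steps, which gives the equality.

For (2) we use well-founded induction. There are finitely many choices of a
subterm and a rule. Each condition evaluation starts in a $\dto$ successor that
is determined by the preceding evaluations. Hence $s$ has finitely many steps,
and so finitely many reductions. A ground labeled normal form either matches or
refutes any given pattern. So any attempt is completed by normalizing the
conditions one after another. If $s$ is not a labeled normal form, it follows
that an innermost subterm $f_R(\vec s\,)$ with $R \neq \varnothing$ admits a
step.

Read as a recursive procedure, this argument lists all reductions from $s$,
calling itself on exactly the $\lto$ and $\dto$ successors of $s$. It halts if
and only if $s$ is well-founded, which proves (3).
\end{proof}

\section{Analysis}
\label{sec:analysis}

The transformation $\Xi$ simulates a conditional step by means of auxiliary
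symbols $U^j$. These keep the arguments in frozen positions while the $j$-th
condition is evaluated in an active one. (Its rules are those of
Definition~\ref{def:gamma} below, without guards.) If patterns are not linear,
failure requires a test for disequality. Less obviously, the test for equality
cannot be left to non-linear matching.

\begin{exa}\label{ex:nonlinear}
Consider the CCTRS
\begin{gather*}
\m e \to \m 0 \qquad \m p \to \m s(\m a) \qquad \m p \to \m s(\m b) \qquad
\m d \to y \Leftarrow \m e \approx \m 0,\ \m p \approx \m s(y) \\
\m f(x,x,x) \to \m g(x,x) \qquad \m g(\m a,\m b) \to \m c(\m e,\m e)
\end{gather*}
The constant $\m d$ reduces to $\m a$ or $\m b$ at cost $3$. The term
$\m f(\m d,\m d,\m d)$ has derivation height $10$: evaluating the arguments
first costs at most $9+1$, and applying the rule for $\m f$ first costs at most
$1+6+3$. If the transformed system keeps the pattern $\m f(x,x,x)$, it can
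evaluate the first condition in all three copies of $\m d$ and then match the
three unfinished terms. The two remaining copies can still become $\m a$ and
$\m b$. The cost is $3+1+4+3 = 11$.
\end{exa}

So we shall compare only terms in which no evaluation is in progress. The next
example shows that (ii) and (iii) cannot simply be ignored.

\begin{exa}
Let $\RR$ consist of the rule
$\m g(x) \to \m 0 \Leftarrow x \approx \m 0$ over $\{\m g,\m 0\}$. No condition
ever fails, and $\dht_\RR(\m g^n(\m 0)) = n$. The transformed system contains
$\m g(x) \to U^1(x,x)$ and $U^1(x,\m 0) \to \m 0$. Without the replacement map
both copies of $x$ can be evaluated, at a total cost of $2^n-1$. Even with the
replacement map, the start term $\m g^n(\m g_\varnothing(\m g(\m 0)))$ has a
reduction of cost $2^n$, where $\m g$ carries its full label. The incorrect
empty label makes all conditions above it fail, so each argument can be
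evaluated twice.
\end{exa}

A transformation that is exact on all start terms must therefore neutralize
terms that describe impossible states of a computation. Our last example
concerns (iv).

\begin{exa}\label{ex:free}
For the single rule $\m f(\m s(x)) \to \m 0 \Leftarrow \m f(x) \approx \m 0$
every reduction has cost $0$. The transformed system takes more than $n$
administrative steps to normalize $\m f(\m s^n(\m 0))$.
\end{exa}

Hence counting administrative steps can change the complexity by more than a
constant factor, contrary to a remark after \cite[Corollary~5.13]{KMS17}. Upper
bounds obtained by counting them remain valid.

\section{Complexity Transformation}
\label{sec:xi}

In this section $\RR$ is an arbitrary CCTRS. We first transform it into a system
$\Gamma(\RR)$ whose rules have simple guards, and then implement the guards by
administrative rules.

\subsection{The Unconditional TRS $\Xi^+(\RR)$}

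\begin{defi}
The signature $\HH$ extends $\GG$ by a symbol $U^j_{\rho,R}$ of arity $n+j$ for
every $n$-ary $f \in \FD$, every $\rho \in R \subseteq \RR{\restriction}f$, and
every $1 \leqslant j \leqslant k$, where $k$ is the number of conditions of
$\rho$. Only its last argument is active. All arguments of symbols in $\GG$ are
active. Terms in $\TT(\GG)$ are called \emph{finished}.

A position is \emph{rigid} in a term if it and all its ancestors carry rigid
symbols. Two terms are \emph{apart} if they carry different symbols at a
position that is rigid in both. A \emph{guard} is a possibly empty conjunction
of atoms $\m{eq}(x,y)$ and $\m{ne}(x,y)$. The atom $\m{eq}(x,y)$ holds for
$\sigma$ if $\sigma(x)$ and $\sigma(y)$ are equal and finished. The atom
$\m{ne}(x,y)$ holds if they are apart.
\end{defi}

\begin{defi}
Let $p$ be a pattern. The linear term $p^\circ$ is obtained by replacing every
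occurrence of a variable $x$, except the first, by a fresh variable $x'$. The
guard $E(p)$ consists of the corresponding atoms $\m{eq}(x,x')$.

For a set $Q$ of positions of $p$, the linear term $p_Q$ has the symbols of $p$
at the proper prefixes of positions in $Q$, and fresh variables as all remaining
arguments. The set $\m{AT}(p)$ of \emph{anti-tests} consists of
\begin{itemize}
\item[(a)] the terms $p_{\{q\}}[g(\vec z\,)]_q$ with empty guard, where $q$ is a
function position of $p$ (not the root if $p$ is a tuple), $g$ is a rigid symbol
other than the one at $q$, and $\vec z$ is fresh;
\item[(b)] the terms $p_{\{q_1,q_2\}}$ with guard $\m{ne}(x_1,x_2)$, where
$q_1 \neq q_2$ are positions of the same variable in $p$ and $x_i$ is the
variable of $p_{\{q_1,q_2\}}$ at $q_i$.
\end{itemize}
A term $u$ \emph{passes} the anti-test $(v,\gamma)$ if $u = v\sigma$ and
$\gamma$ holds for $\sigma$.
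\end{defi}

If $u$ passes an anti-test, so does every term with the same symbols at the
rigid positions of $u$. In particular, this property is preserved by $\lto$.

\begin{lem}\label{lem:tests}
A finished term, or a tuple of finished terms, refutes a pattern $p$ if and only
if it passes an anti-test in $\m{AT}(p)$.
\end{lem}

\begin{proof}
Let $w$ be obtained from the given term $u$ by replacing the subterms at its
topmost non-rigid positions by distinct fresh variables. Every linear labeled
normal form that generalizes $u$ generalizes $w$. So $u$ refutes $p$ if and only
if $w$ does not unify with $p$. If $u$ passes an anti-test then $w$ and $p$
clearly do not unify.

Suppose $u$ passes none. By (a), $w$ and $p$ agree at their common function
positions. Let $x \in \Var(p)$, and consider the subterms $w|_q$ for the
positions $q$ of $x$ in $p$ that exist in $w$. By (b), any two of them agree at
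their common function positions. They are linear, so they have a common
instance $\sigma(x)$. Now $p\sigma$ agrees with $w$ at every function position
of $w$. Since $w$ is linear, $p\sigma$ is an instance of $w$, so $w$ and $p$
unify.
\end{proof}

\begin{defi}\label{def:gamma}
For all $\rho \in R \subseteq \RR{\restriction}f$, writing $U^j$ for
$U^j_{\rho,R}$, the system $\Gamma(\RR)$ contains the following guarded rules:
\begin{align}
f_R(b_0^\circ) &\to \bar r
 && \mid E(b_0) && \text{if } k = 0 \label{r1}\\
f_R(b_0^\circ) &\to U^1(b_0^\circ,\bar a_1)
 && \mid E(b_0) && \text{if } k > 0 \label{r2}\\
U^k(b_0^\circ,\dots,b_k^\circ) &\to \bar r
 && \mid E(b_k) && \text{if } k > 0 \label{r3}\\
U^j(b_0^\circ,\dots,b_j^\circ) &\to
 U^{j+1}(b_0^\circ,\dots,b_j^\circ,\bar a_{j+1})
 && \mid E(b_j) && 1 \leqslant j < k \label{r4}\\
U^j(b_0^\circ,\dots,b_{j-1}^\circ,v) &\to f_{R\setminus\{\rho\}}(b_0^\circ)
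 && \mid \gamma && 1 \leqslant j \leqslant k,\ (v,\gamma) \in \m{AT}(b_j)
 \label{r5}\\
f_R(v) &\to f_{R\setminus\{\rho\}}(v)
 && \mid \gamma && (v,\gamma) \in \m{AT}(b_0) \label{r6}
\end{align}
A rule applies at an active position if its guard holds. Rules \eqref{r1} and
\eqref{r3} have cost $1$ and the others have cost $0$.
\end{defi}

If $\RR$ is strong then all guards are empty. We then obtain $\Xi(\RR)$, except
that \cite{KMS17} represents labels by additional arguments.

\begin{defi}
The weighted context-sensitive TRS $\Xi^+(\RR)$ is obtained from $\Gamma(\RR)$
as follows. Every rule $l \to r \mid \gamma$ with a non-empty guard is replaced
by
\[
l \to W(\vec x,\gamma) \qquad\qquad W(\vec x,\m{tt}) \to r
\]
where $W$ is fresh and $\vec x$ lists $\Var(l)$. The first rule has cost $0$ and
the second inherits the cost. We add the administrative rules
\begin{align*}
\m{eq}(g(\vec x),g(\vec y)) &\to
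 \m{eq}(x_1,y_1) \wedge \dots \wedge \m{eq}(x_n,y_n) && g \in \GG \\
\m{ne}(g(\vec x),g(\vec y)) &\to \m{ne}(x_i,y_i)
 && g \text{ rigid},\ 1 \leqslant i \leqslant n \\
\m{ne}(g(\vec x),g'(\vec y)) &\to \m{tt} && g \neq g' \text{ rigid}
\end{align*}
and $\m{tt} \wedge \m{tt} \to \m{tt}$. An empty conjunction is $\m{tt}$. The
arguments of $\wedge$ and the last argument of each $W$ are active. The other
arguments of $W$ and those of $\m{eq}$ and $\m{ne}$ are frozen.
\end{defi}

The system $\Xi^+(\RR)$ is left-linear, and it is finite if $\RR$ is finite.

\subsection{Labeled Reduction versus $\Xi^+(\RR)$}

\begin{lem}\label{lem:guards}
Every $u \in \TT(\HH)$ has the same derivation height in $\Gamma(\RR)$ and in
$\Xi^+(\RR)$.
\end{lem}

\begin{proof}
An instance of a guard rewrites to $\m{tt}$ if and only if the guard holds.
This remains true for terms containing symbols $W$, which are neither rigid nor
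in $\GG$. So each $\Gamma(\RR)$ step is simulated by a non-empty reduction of
the same cost.

Conversely, in a term reachable from $u$, every subterm with root $W$ has the
form $W(\vec x\sigma,\gamma')$ with $\gamma\sigma \to^* \gamma'$, and guard
symbols occur only inside the last arguments of such subterms. Let $\pi$ be the
map that commutes with the symbols of $\HH$ and sends this subterm to
$l(\pi\circ\sigma)$, where $l \to r \mid \gamma$ is the rule belonging to $W$.

Steps that introduce a $W$ or evaluate a guard have cost $0$ and do not change
the image under $\pi$. They cannot go on forever. Introducing a $W$ decreases
the number of active positions that are not at or below a $W$, while guard
evaluation leaves this number unchanged and terminates.

Any other step takes place at a position with no $W$ strictly above it, and
$\pi$ maps it to a $\Gamma(\RR)$ step of the same cost. For unguarded rules this
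is clear. For $W(\vec x\sigma,\m{tt}) \to r\sigma$ the guard holds for $\sigma$.
It also holds for $\pi\circ\sigma$, because $\pi$ changes neither finished terms
nor the symbols at rigid positions. So $\pi$ preserves both costs and infinite
reductions.
\end{proof}

Fix $\varepsilon \in \{0,1\}$. The \emph{weight} of a reduction is its cost plus
$\varepsilon$ times its length. The length of a reduction in $\Gamma(\RR)$ is
its number of steps.

\begin{lem}\label{lem:complete}
Let $s \in \TT(\GG)$ be well-founded. For every finite reduction from $s$ in
$\Gamma(\RR)$ there is a labeled reduction from $s$ of at least the same weight.
\end{lem}

The idea is to postpone unfinished attempts, and to record the weight already
spent on them as a credit. Copying an unfinished term only increases the credit.
Before such a term is erased, its credit is turned into real steps by completing
the attempt. Terms bound to repeated variables are finished and carry no credit,
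which rules out the behavior of Example~\ref{ex:nonlinear}. The full proof is in
Appendix~\ref{app}.

\begin{thm}\label{thm:xi}
Let $\RR$ be a CCTRS. Then $\dht_{\Xi^+(\RR)}(s) = \dht(s)$ for every
$s \in \TT(\GG)$. In particular, $s$ is terminating in $\Xi^+(\RR)$ if and only
if it is well-founded.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:guards} we may work in $\Gamma(\RR)$. We first show, by
induction on its length, that a labeled step $s \lto t$ is simulated by a
reduction $s \to^+ t$ of the same cost. A $\bot$-step is simulated by
\eqref{r6}, using Lemma~\ref{lem:tests}, and an unconditional step by
\eqref{r1}. Otherwise we apply \eqref{r2}, simulate the condition evaluations in
the active argument with steps \eqref{r4} in between, and end with \eqref{r3} or
\eqref{r5}. The guards $E(b_i)$ hold because all matched terms are finished. In
the same way $s \dto t$ gives $s \to^+ C[t]$ for a context whose hole is active.
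Hence $\dht_{\Gamma(\RR)}(s) \geqslant \dht(s)$, also when $\dht(s) = \infty$.

Now let $s$ be well-founded. It has finitely many labeled reductions by
Lemma~\ref{lem:basic}. So Lemma~\ref{lem:complete} with $\varepsilon = 1$ bounds
the lengths of the reductions from $s$ in $\Gamma(\RR)$, and $s$ is terminating.
With $\varepsilon = 0$ it gives $\dht_{\Gamma(\RR)}(s) \leqslant \dht(s)$.
\end{proof}

\section{Full Rewriting and Arbitrary Start Terms}
\label{sec:full}

We now remove qualifications (ii) and (iii). Let $\FF$ be finite. We call
$h\colon \TT(\FF) \to \N \cup \{\infty\}$ \emph{admissible} if it is partial
computable, with $\infty$ read as undefined, and
\[
h(f(t_1,\dots,t_n)) \geqslant h(t_1) + \dots + h(t_n)
\]
with equality for $f \in \FC$. By Lemma~\ref{lem:basic}, $\dht_\RR$ is
admissible for finite $\RR$. This is all we shall use about it.

\begin{thm}\label{thm:realize}
For every admissible $h$ there is a finite, left- and right-linear weighted TRS
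$\Ss$ over an extension of $\FF$, without a replacement map, such that
\begin{enumerate}
\item $\dht_\Ss(t) = h(t)$ for all $t \in \TT(\FF)$,
\item $\m{dc}_\Ss(n) = \max\,\{h(t) \mid t \in \TT(\FF),\ |t| \leqslant n\}$
for all $n$,
\item $\m{rc}_\Ss(n) =
\max\,\{h(t) \mid t \in \TT(\FF) \text{ basic},\ |t| \leqslant n\}$ for all $n$.
\end{enumerate}
\end{thm}

The system $\Ss$ runs a Turing machine on annotations of the start term and
never changes the term underneath. A clock restarts the machine, so that an
impossible configuration cannot survive for long. Every costly step leaves a
mark and forces a restart, after which the machine checks that the number of
marks is still below $h(t)$. An impossible configuration can thus cause one
unjustified costly step, and we make such configurations large enough to pay
for it.

\subsection{The Linear TRS $\Ss$}

\paragraph{The machine.}
Let $\bullet$ (blank) and $\checkmark$ (mark) be new unary symbols. Fix a
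deterministic Turing machine $M$ with blank symbol $\bullet$ and a tape that is
infinite to the left. Its head starts on the last input letter and never moves
to the right of it. Suppose the input $w \in (\FF \cup \{\checkmark\})^+$
contains $m$ marks and its other letters spell a term $t$ in prefix notation.
Then $M$ diverges if $h(t) = \infty$. Otherwise $M$ halts, and it accepts if and
only if $m < h(t)$.

\paragraph{Cells.}
An \emph{annotation} consists of a tape symbol of $M$, optionally a state of $M$
(indicating the head), and a \emph{clock bit}. A \emph{cell} is either a symbol
of $\FF$, called \emph{raw}, or a pair of a \emph{base} in
$\FF \cup \{\bullet,\checkmark\}$ and an annotation. An annotated cell has the
arity of its base. We write $\hat a$ for the base $a$ with some fixed
annotation. A \emph{cell term} is a ground term built from cells, and its
\emph{word} lists these cells in preorder.

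We use six finite nondeterministic letter-to-letter transducers with disjoint
sets of states. Each has one initial state, preserves bases, and writes only
annotated cells. Only the first reads raw cells.
\begin{description}
\item[Load] has a single state $\m{load}$. It reads only raw cells and replaces
each $f$ by $\hat f$.
\item[Init] accepts the words whose bases form $\bullet^j w$ with
$w \in (\FF \cup \{\checkmark\})^+$. It writes the initial configuration of $M$
on $w$ and the clock bits $10\cdots0$.
\item[Step] accepts the words that have exactly one head and some clock bit $0$,
and on which $M$ can make a move within the word. It performs this move and
changes the first clock bit $0$ to $1$.
\item[Timeout] copies the words in which all clock bits are $1$.
\item[Accept] copies the words with a head in the accepting state of $M$.
\item[Tick] has an initial state $\m{tick}$, in which it copies non-constant
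cells, and a final state $\m{done}$, in which it copies all annotated cells.
Only rule (S4) below leads from $\m{tick}$ to $\m{done}$.
\end{description}
After Init on a word of length $\lambda$, the clock permits $\lambda-1$ moves.
The head cannot leave the word during these moves.

\paragraph{Rules.}
Besides the cells we use a unary symbol $\m{top}$, \emph{busy} symbols
$c^1,\dots,c^n$ of arity $n$ for each annotated cell $c$ of arity
$n \geqslant 1$, and unary \emph{tokens} $\dn q$ and $\up q$ for each transducer
state $q$. For every transition from $q$ to $q'$ that reads $a$ and writes $c$
there is a rule
\begin{equation}\tag{S1}
\dn q(a(x_1,\dots,x_n)) \to
\begin{cases}
c^1(\dn{q'}(x_1),x_2,\dots,x_n) & \text{if } n \geqslant 1 \\
\up{q'}(c) & \text{if } n = 0
\end{cases}
\end{equation}
For all states $q$ and all annotated cells $c$ of suitable arity there are rules
\begin{align}
c^i(\dots,\up q(x_i),x_{i+1},\dots) &\to
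 c^{i+1}(\dots,x_i,\dn q(x_{i+1}),\dots) \tag{S2}\\
c^n(x_1,\dots,x_{n-1},\up q(x_n)) &\to \up q(c(x_1,\dots,x_n)) \tag{S3}\\
\dn{\m{tick}}(c) &\to \up{\m{done}}(\hat\checkmark(c)) \tag{S4}
\end{align}
where $c$ is a constant in (S4). The next transducer is started by rules
\begin{equation}\tag{S5}
\m{top}(\up q(x)) \to \m{top}(\dn{q'}(\hat\bullet(x)))
\qquad\text{or}\qquad
\m{top}(\up q(x)) \to \m{top}(\dn{q'}(x))
\end{equation}
where $q$ is final and $q'$ is initial. The first form leads from Load, Timeout,
and Tick to Init. The second leads from Init and Step to each of Step, Timeout,
and Accept, and from Accept to Tick. Finally, for every $f \in \FD$ there is a
rule
\begin{equation}\tag{S6}
f(x_1,\dots,x_n) \to \m{top}(r_f)
\end{equation}
where $\dn{\m{load}}(f(x_1,\dots,x_n)) \to r_f$ is the rule of type (S1). Steps
with (S4) have cost $1$ and are called \emph{ticks}. All other rules are
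administrative.

\paragraph{Padding.}
If $h$ takes only the values $0$ and $\infty$, we omit (S4) and let $N = 2$.
Otherwise we fix a term $t_0$ with $h(t_0) \geqslant 1$ and a number
$N \geqslant 2$ such that $N \geqslant |t_0|$ and $N \geqslant k\,|t_0|$ for all
arities $k$ in $\FF$. The tokens are abbreviations,
\[
\dn q(x) = \m P^N(\m D_q(x)) \qquad\qquad \up q(x) = \m P^N(\m U_q(x))
\]
with fresh unary symbols $\m P$, $\m D_q$, and $\m U_q$. This completes the
definition of $\Ss$.

In an arbitrary term we read each $\m D_q$ or $\m U_q$ that lies directly below
$N$ symbols $\m P$, together with these, as a single token of size $N+1$.
Left-over occurrences of $\m P$, $\m D_q$, and $\m U_q$ are never matched by a
rule. They never become part of a token either, because in the rules these
symbols occur only in complete tokens and no right-hand side is a variable.

\subsection{Sweeps}

The rules are linear and non-erasing, so occurrences of symbols can be traced
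through a reduction. Tokens and symbols $\m{top}$ never disappear, and new ones
are created only by (S6). A token never passes another token or a $\m{top}$. The
cells it has passed are not raw, so no $\m{top}$ is created on its track. Hence
all (S5) steps of a token take place at the same $\m{top}$, and all marks made
by the token lie below this $\m{top}$.

The \emph{skeleton} $e(u) \in \TT(\FF)$ of a ground term $u$ is obtained by
replacing annotated cells and busy symbols by their bases, and then deleting all
symbols outside $\FF$, which are unary. It is invariant under rewriting, and
$|e(u)| \leqslant |u|$.

\begin{lem}\label{lem:sweep}
If $\dn q(v) \to^* \up{q'}(v')$ then $v$ is a cell term and the reduction is the
depth-first traversal of $v$ by the displayed token. The term $v'$ is an
annotated cell term. Apart from a mark inserted by \textup{(S4)}, its word is
the output of a run from $q$ to $q'$ on the word of $v$.
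\end{lem}

\begin{proof}
No right-hand side is a variable or has a cell at its root, so no root step
produces a term with a cell at its root. Every right-hand side contains a token,
so no step produces a cell term.

We use induction on the length of the reduction. The first root step uses (S1)
or (S4), so $v = a(v_1,\dots,v_n)$ for a cell $a$. If $n = 0$ we are done.
Otherwise the root steps are (S1), then $n-1$ times (S2), and then (S3). Between
the $i$-th root step and the next, the $i$-th argument undergoes a shorter
reduction $\dn{p}(v_i') \to^* \up{p'}(v_i'')$ with $v_i \to^* v_i'$. By the
induction hypothesis $v_i'$ is a cell term, so $v_i' = v_i$. Moreover $v_i''$ is
an annotated cell term and thus a normal form. Concatenating the runs gives the
claim.
\end{proof}

Conversely, every run on the word of a cell term is realized by such a
traversal. The traversal between two consecutive (S5) steps of a token is called
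a \emph{sweep}, and is named after its transducer.

\begin{lem}\label{lem:finite}
A reduction with finitely many \textup{(S5)} steps is finite.
\end{lem}

\begin{proof}
Rule (S6) consumes a raw cell and no rule creates one. So there are finitely
many (S6) steps and finitely many tokens. After a tick, a token keeps the state
$\m{done}$ until its next (S5) step, so there are finitely many ticks. Every
other step preserves the shape of the tree formed by the non-token symbols, and
advances a token along the depth-first tour of this tree.
\end{proof}

\begin{lem}\label{lem:certified}
Suppose a token $T$ has completed an Init sweep below a $\m{top}$ whose argument
has skeleton $t$. From then on the following statements hold.
\begin{enumerate}
\item Below this $\m{top}$ there is no other token, no other $\m{top}$, and no
raw cell.
\item Immediately before a tick of $T$, the number of marks below this $\m{top}$
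is less than $h(t)$.
\item If $h(t) < \infty$ then $T$ makes only finitely many \textup{(S5)} steps.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sweep} the sweep leaves an annotated cell term. This implies
(1), since new tokens and symbols $\m{top}$ arise only from raw cells.

By the form of (S5), each later tick is preceded by an Init sweep, some Step
sweeps, and an Accept sweep, all on the same bases $\bullet^j w$. These sweeps
follow the computation of $M$ on $w$. So $M$ accepts $w$, which gives (2).

Suppose $h(t) < \infty$ and $T$ makes infinitely many (S5) steps. By (2) it
ticks finitely often. Afterwards $w$ does not change, and $M$ halts on $w$ after
some number $\tau$ of moves. The clock bounds the number of consecutive Step
sweeps. So Init is started infinitely often, each time on a longer word. Once
the length exceeds $\tau+1$, no Timeout sweep can be completed. As there are no
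more ticks, Init is not started again. This is a contradiction.
\end{proof}

\subsection{Derivation Height and Complexity}

\begin{lem}\label{lem:upper}
For every ground term $u$ over the signature of $\Ss$ there is a term
$t' \in \TT(\FF)$ with $|t'| \leqslant |u|$ and $\dht_\Ss(u) \leqslant h(t')$.
If $u \in \TT(\FF)$ we can take $t' = u$.
\end{lem}

\begin{proof}
If $h(e(u)) = \infty$ we take $t' = e(u)$. So assume $h(e(u)) < \infty$. By
admissibility $h$ is then finite on all subterms of $e(u)$.

Suppose $u$ has an infinite reduction. By Lemma~\ref{lem:finite}, one of the
finitely many tokens makes infinitely many (S5) steps. Each Step sweep changes a
clock bit from $0$ to $1$, so this token eventually completes an Init sweep.
This contradicts Lemma~\ref{lem:certified}(3). So $u$ is terminating. If (S4)
was omitted, we are done.

Otherwise consider a reduction from $u$ of maximal cost. Call a tick
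\emph{certified} if its token has completed an Init sweep before. A token in
state $\m{load}$ or $\m{done}$ must complete an Init sweep to reach the state
$\m{tick}$. So an uncertified tick is the first tick of a token that is already
present in $u$.

Let $T$ be a token with a certified tick, and let $t_T$ be the skeleton below
its $\m{top}$. The last tick of $T$ is certified, and each earlier one has left
a mark. So $T$ ticks at most $h(t_T)$ times by Lemma~\ref{lem:certified}(2). By
Lemma~\ref{lem:certified}(1), the terms $t_T$ for different $T$ occur at
parallel positions of $e(u)$. Together these tokens therefore tick at most
$h(e(u))$ times.

Let $J$ be the number of the remaining tokens that tick. Each of them ticks once
and occurs in $u$. Hence
\[
\dht_\Ss(u) \leqslant h(e(u)) + J \qquad\text{and}\qquad
|e(u)| \leqslant |u| - J(N+1)
\]
If $J = 0$, which is the case for $u \in \TT(\FF)$, we take $t' = e(u)$. Let
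$J \geqslant 1$.

Suppose $\FF$ contains a symbol $g$ of arity $k \geqslant 2$. We obtain $t'$ by
wrapping $e(u)$ in the context $g(\Box,t_0,\dots,t_0)$ exactly $J$ times. Each
layer adds at most $N$ symbols and increases $h$ by at least $1$, as required.

Otherwise all symbols of $\Ss$ have arity at most $1$, and $u$ has a single
leaf. When the first token ticks, only this leaf is below it. From then on no
raw cell is below this token, so it remains the lowest token and no other one
can tick. Since $J \geqslant 1$, the reduction has cost $1$ and
$|u| > N \geqslant |t_0|$. We take $t' = t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Let $t \in \TT(\FF)$ have a defined root. Apply (S6) at the root and complete
Load. Then repeat Init, as many Step sweeps as possible, and Timeout. If
$h(t) = \infty$, this goes on forever. Otherwise, as long as there are fewer
than $h(t)$ marks, the word eventually becomes long enough for $M$ to accept. We
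then perform Accept and Tick, and continue. So
$\dht_\Ss(t) \geqslant h(t)$. The inequality extends to constructor roots
because $h$ is additive there. Together with Lemma~\ref{lem:upper} this proves
(1) and (2).

The symbols of $\FC$ are constructors of $\Ss$, and those of $\FD$ are defined.
So the basic terms over $\FF$ are basic in $\Ss$. Let $u$ be any other ground
basic term of $\Ss$. The symbol $\m P$ is defined in $\Ss$ and $N \geqslant 2$,
so $u$ contains no token. Hence $u$ is a normal form unless its root is in
$\FD$. In that case (S6) creates a single token, and some argument contains a
symbol outside $\FF$. By Lemma~\ref{lem:sweep} the token cannot complete Load.
So no (S4) or (S5) step occurs, and $\dht_\Ss(u) = 0$ by
Lemma~\ref{lem:finite}. This proves (3).
\end{proof}

\begin{cor}\label{cor:main}
From a finite CCTRS $\RR$ one can compute a finite, left- and right-linear
weighted TRS $\Ss$ without a replacement map such that
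$\dht_\Ss(t) = \dht_\RR(t)$ for all $t \in \TT(\FF)$,
\[
\m{dc}_\Ss = \m{cdc}_\RR \qquad\text{and}\qquad \m{rc}_\Ss = \m{crc}_\RR
\]
Moreover, $\Ss$ is terminating on all terms if and only if $\RR$ is
quasi-decreasing.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:realize} to $h = \dht_\RR$. By (1) and (2), all ground
terms terminate in $\Ss$ if and only if $h$ is finite everywhere, that is, if
and only if $\RR$ is quasi-decreasing. Ground terms suffice because $\FF$
contains a constant.

The machine $M$ is obtained from the proof of Lemma~\ref{lem:basic}(3). It
remains to find $t_0$. Suppose some rule has a ground substitution $\sigma$ with
$a_i\sigma = b_i\sigma$ for all $1 \leqslant i \leqslant k$. This is decidable
by unification, and we take $t_0 = f(b_0\sigma)$. If there is no such rule then
there is no successful step, since a successful step of minimal length would
evaluate its conditions by changing labels only. In that case $h$ takes only the
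values $0$ and $\infty$.
\end{proof}

\section{The Need for Administrative Rules}
\label{sec:gap}

Example~\ref{ex:free} shows that the administrative steps of $\Xi$ cannot simply
be counted. To exclude every other transformation, we first show that an
arbitrary computation can be hidden in failing conditions.

\begin{lem}\label{lem:hide}
Let $\varphi\colon \N \to \N$ be computable and monotone with
$\varphi(n) \geqslant n$. There are a finite, confluent, quasi-decreasing, strong
CCTRS $\RR$ and a constant $e$ such that, for all large $n$,
\[
\varphi(n-e) \leqslant \m{crc}_\RR(n) \leqslant \m{cdc}_\RR(n)
\leqslant n^{3n}\varphi(n)
\]
\end{lem}

\begin{proof}
Take a deterministic counter machine~\cite{M67} with $d$ registers and initial
state $q_0$ that computes $\varphi$, with input and output in register $1$. We
may assume that it begins with a loop that moves register $1$ to register $2$,
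using two instructions per unit.

The constructors of $\RR$ are $\m 0$ and $\m s$. The defined symbols are a unary
symbol $\m c$ and the states $q$ of the machine, with arity $d+3$. We write
$l \leadsto a$ for the rule $l \to \m 0 \Leftarrow a \approx \m 0$, and
$\vec v[u]_i$ for $\vec v$ with $u$ in place of $v_i$. The rules are
$\m c(\m s(x)) \to \m c(x)$, the \emph{restart} rules
\[
q(x,y,\m 0,\vec v) \leadsto q_0(x,\m s(y),\m s(y),x,\m 0,\dots,\m 0)
\]
for all states $q$, and the following rules for the instruction of each state:
\begin{align*}
&\text{increment:} & q(x,y,\m s(z),\vec v) &\leadsto
 q'(x,y,z,\vec v[\m s(v_i)]_i) \\
&\text{decrement or branch:} & q(x,y,\m s(z),\vec v[\m s(v_i)]_i) &\leadsto
 q'(x,y,z,\vec v) \\
& & q(x,y,\m s(z),\vec v[\m 0]_i) &\leadsto q''(x,y,z,\vec v[\m 0]_i) \\
&\text{halt:} & q(x,y,\m s(z),\vec v) &\leadsto \m c(v_1)
\end{align*}
The third argument is a clock. This is a strong CCTRS. By induction on the
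nesting of conditions, steps preserve the root symbol up to its label, and no
conditional rule ever succeeds. So the rewrite relation is generated by the rule
for $\m c$, and it is confluent.

Every ground term has the form $\m s^j(\m 0)$, or $\m s^j(\alpha)$ where
$\alpha$ has a defined root. We call $j$ its \emph{height} and $\alpha$ an
\emph{alien}. Let $t$ be a term of size at most $n$ with a defined root. At most
one rule matches at its root. Following $\leadsto$ at the root gives the
\emph{run} $t = t_1, t_2, \dots$ of $t$. All aliens of arguments in this run are
proper subterms of $t$.

We claim that the run is finite, that $O(n^2)$ of its terms have an alien in an
argument, and that a final term $\m c(u)$ has an argument of height at most
$\varphi(n)$. Up to the first restart the clock decreases. So this part has
$O(n)$ terms and can only produce an output of height at most $n$. After the
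first restart the run consists of rounds with increasing clocks. Each round
starts the machine on the first argument $x$, whose height is some $j < n$.
There are three cases.
\begin{itemize}
\item Neither $x$ nor $y$ has an alien. Then no aliens remain. Some round has
enough time, and the run ends in $\m c(\m s^{\varphi(j)}(\m 0))$.
\item The argument $x$ has an alien. Then the initial loop gets stuck after $2j$
instructions. So there are $O(n)$ rounds with $O(n)$ terms each, and there is no
output.
\item Only $y$ has an alien. Then the clock never becomes $\m 0$. So there is
one round, with $O(n)$ terms and an output of height at most $n$, if any.
\end{itemize}
This proves the claim.

Write $D$ for $\m{cdc}_\RR$ and assume inductively that $D(n-1)$ is finite. A
\emph{version} of $t_i$ is obtained from $\bar t_i$ by reducing its aliens and
shrinking its root label. Aliens keep a defined root, so a version matches the
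same rule as $t_i$. For a state $q$ at the root, a reduction from a version of
$t_i$ thus consists of steps in at most $d+3$ aliens, $\bot$-steps at the root,
and at most one failed step at the root. The condition of that step starts in a
version of $t_{i+1}$. Likewise, a $\dto$ step either comes from an alien or
leads to a version of $t_{i+1}$. A version of $\m c(u)$ is well-founded, and its
derivation height is at most the height of $u$ plus that of the longest-costing
reduction of its alien, which is at most $D(n-1)$.

By backward induction along the run, $\bar t$ is well-founded and
$\dht_\RR(t) \leqslant Cn^2 D(n-1) + \varphi(n)$ for a constant $C \geqslant 1$.
Terms with a constructor root trivially obey the same bound. Hence $\RR$ is
quasi-decreasing and
\[
D(n) \leqslant (Cn^2+1)^n\varphi(n) \leqslant n^{3n}\varphi(n)
\qquad\text{for } n > C
\]

Finally, the basic term $q_0(\m s^j(\m 0),\m 0,\dots,\m 0)$ has size $j+d+4$,
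and its run ends in $\m c(\m s^{\varphi(j)}(\m 0))$. The last term, fully
labeled, reduces to $\m c_\varnothing(\m 0)$ at cost $\varphi(j)$. If
$\bar t_{i+1}$ reduces at this cost to a labeled normal form with a defined
root, then so does $\bar t_i$, by one failed step followed by $\bot$-steps. This
gives the lower bound with $e = d+4$.
\end{proof}

The rest is the gap argument of Trakhtenbrot and Borodin~\cite{B72}. It applies
because a bound on the number of steps, unlike a bound on the cost, can be
checked by a finite search.

\begin{thm}\label{thm:gap}
For every computable $g\colon \N \to \N$ there is a finite, confluent,
quasi-decreasing, strong CCTRS $\RR$ with the following property. For every
finite TRS $\Ss$ without administrative rules, with or without a replacement
map, there are infinitely many $n$ such that
\[
w > g(v+n) \qquad\text{or}\qquad v > g(w+n)
\]
for all $v \in \{\m{rc}_\Ss(n),\m{dc}_\Ss(n)\}$ and
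$w \in \{\m{crc}_\RR(n),\m{cdc}_\RR(n)\}$. (If $v = \infty$, the second
alternative holds.)
\end{thm}

\begin{proof}
We may assume that $g$ is monotone and $g(x) \geqslant x$. Enumerate the finite
systems in question, with their signatures, as $\Ss_0,\Ss_1,\dots$. It is
decidable whether $\m{dc}_{\Ss_j}(n) \leqslant y$, by exploring $y+1$ steps from
the finitely many start terms. The same holds for $\m{rc}_{\Ss_j}(n)$.

Let $N_i = 2^{i+1}-1$, $k(x) = g(2x)+1$, and $k_{-1} = 0$. Define $x_i$ as the
least $x \geqslant \max(N_i^{3N_i},k_{i-1})$ such that none of the values
$\m{rc}_{\Ss_j}(N_i)$ and $\m{dc}_{\Ss_j}(N_i)$ with $j \leqslant i$ lies in the
interval $(x,\,g(2k(x)^2)]$, and let $k_i = k(x_i)$. Every sufficiently large
$x$ qualifies, and the requirement is decidable. So $k_i$ is computable from
$i$. Let $\varphi(n) = k_i$ for the least $i$ with $n \leqslant N_i$, and apply
Lemma~\ref{lem:hide}.

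Let $\Ss = \Ss_j$, let $i \geqslant j$ be large, and put $n = N_i$. Then
$\varphi(n-e) = \varphi(n) = k_i$, so $k_i \leqslant w \leqslant k_i^2$. If
$v \leqslant x_i$ then $g(v+n) \leqslant g(2x_i) < k_i \leqslant w$. Otherwise
$v > g(2k_i^2) \geqslant g(w+n)$.
\end{proof}

For $g(x) = 2^x$ we obtain a CCTRS whose runtime and derivational complexities
are not even polynomially related to those of any finite TRS in which all rules
are counted.

\section{Conclusions}
\label{sec:conclusion}

The complexity of a finite CCTRS is captured exactly by a finite unconditional
system. This requires no linearity assumption, no replacement map, and no
restriction on start terms, but it does require administrative rules.

\subsection{Related Work}

The closest work is \cite{KMS15,KMS17}. The cost model, the shape of rules
\eqref{r1}--\eqref{r6}, and the anti-tests of type (a) are taken from there. So
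is the idea of postponing steps in subterms that are kept and completing those
in subterms that are erased. We add the guards, with equality restricted to
finished terms, and a proof by credits that treats cost and termination
together. Testing equality by left-linear rules is a standard device.

Non-linear patterns are a known source of unsoundness for
unravelings~\cite{M96,NSS12}. Schernhammer and Gramlich~\cite{SG10} characterize
quasi-decreasingness of deterministic conditional systems by context-sensitive
termination of an unraveling on original terms; see also \cite{SS16}. Their
class of systems is larger than ours, but they do not consider costs.

Giesl and Middeldorp~\cite{GM04} eliminate replacement maps while preserving
termination, using markers that travel through a term below a symbol $\m{top}$.
Our tokens follow this idea. Fuhs~\cite{F19} transforms derivational into
runtime complexity for unconditional systems, also with rules that are not
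counted. Controlling a machine from arbitrary configurations is a classical
theme~\cite{H66,H69}. Kobayashi~\cite{K10} studies which functions arise,
asymptotically, as derivational complexities of string rewrite systems.
Theorem~\ref{thm:realize} concerns exact values for terms, in the presence of
administrative rules.

\subsection{Avenues for Future Work}

\paragraph{Preserving structure.}
The system $\Xi^+(\RR)$ retains the structure of $\RR$, but we have not
implemented it. It remains open whether a transformation of this kind can be
exact, or exact up to constant factors, under full rewriting and on all start
terms.

\paragraph{Charging for failure.}
Theorem~\ref{thm:gap} exploits the fact that a failed step has no cost of its
own. If cost is replaced by the length of Section~\ref{sec:prelim}, the argument
no longer applies. We do not know whether that measure can always be captured,
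up to constant factors, without administrative rules.

\appendix

\section{Proof of Lemma~\ref{lem:complete}}
\label{app}

We fix $\varepsilon \in \{0,1\}$ and write $\to$ for rewriting in $\Gamma(\RR)$.
A variable is \emph{repeated} if it occurs more than once in the pattern to
which it belongs.

\begin{defi}\label{def:consistent}
We inductively define the \emph{consistent} terms $u \in \TT(\HH)$, together
with a finished term $u^\flat$ and a \emph{credit} $\Phi(u)$. For a substitution
$\sigma$ with consistent values and a set $X$ of variables, let
$\sigma^\flat(x) = \sigma(x)^\flat$ and
$\Phi_\sigma(X) = \sum_{x \in X}\Phi(\sigma(x))$.
\begin{enumerate}
\item[(a)] If $g \in \GG$ and $u_1,\dots,u_n$ are consistent then so is
$u = g(u_1,\dots,u_n)$. We let $u^\flat = g(u_1^\flat,\dots,u_n^\flat)$ and
$\Phi(u) = \sum_i \Phi(u_i)$.
\item[(b)] The term $u = U^j_{\rho,R}(b_0\sigma,\dots,b_{j-1}\sigma,v)$ is
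consistent if $v$ and the values of $\sigma$ are consistent, repeated variables
have finished values, and there are labeled reductions
\begin{equation}\tag{$*$}
\bar a_i\sigma^\flat \lto^* b_i\sigma^\flat \quad (1 \leqslant i < j)
\qquad\qquad \bar a_j\sigma^\flat \lto^* v^\flat
\end{equation}
Let $K(u)$ be the supremum of their total weight, and let
\[
X_j = \Var(b_0,\dots,b_{j-1}) \setminus \Var(a_1,\dots,a_j)
\]
We define $u^\flat = f_R(b_0\sigma^\flat)$ and
$\Phi(u) = j\varepsilon + K(u) + \Phi(v) + \Phi_\sigma(X_j)$.
\end{enumerate}
\end{defi}

A finished term $u$ is consistent, with $u^\flat = u$ and $\Phi(u) = 0$. In
general $u^\flat$ has the same symbols as $u$ at the rigid positions of $u$.
Suppose $u^\flat$ is well-founded in case (b). By Lemma~\ref{lem:basic}, so are
all terms in $(*)$ and all values of $\sigma^\flat$. Hence $K(u)$ is attained
and $\Phi(u)$ is finite.

Let $w$ be a term over $\GG$ with variables. Then $w\sigma$ is consistent if and
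only if $\sigma(x)$ is consistent for all $x \in \Var(w)$. In that case
\[
(w\sigma)^\flat = w\sigma^\flat \qquad\text{and}\qquad
\Phi(w\sigma) \geqslant \Phi_\sigma(\Var(w))
\]
Equality holds if the variables that occur more than once in $w$ have finished
values.

\begin{lem}\label{lem:cash}
If $u$ is consistent and $u^\flat$ is well-founded then $u^\flat$ has a labeled
reduction of weight at least $\Phi(u)$.
\end{lem}

\begin{proof}
We use induction on $u$. In case (a) we reduce the arguments one after another.

In case (b) we use the following operation, which we call \emph{cashing} a set
$X$ of variables. For each $x \in X$ choose a reduction
$\sigma^\flat(x) \lto^* \tau(x)$ of weight at least $\Phi(\sigma(x))$, taking
the empty reduction if $\sigma(x)$ is finished. Let $\tau(x) = \sigma^\flat(x)$
for $x \notin X$. The patterns are variable-disjoint and the values of repeated
variables do not change. So we obtain reductions
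$b_i\sigma^\flat \lto^* b_i\tau$ of total weight at least $\Phi_\sigma(X)$.
Moreover $\bar a\tau = \bar a\sigma^\flat$ whenever
$\Var(a) \cap X = \varnothing$.

The induction hypothesis allows us to cash $X_j$, and it provides a reduction
$v^\flat \lto^* v'$ of weight at least $\Phi(v)$. We reduce $u^\flat$ to
$f_R(b_0\tau)$ and attempt $\rho$, using reductions $(*)$ of weight $K(u)$:
\[
\bar a_i\tau = \bar a_i\sigma^\flat \lto^* b_i\sigma^\flat \lto^* b_i\tau
\quad (1 \leqslant i < j) \qquad\quad
\bar a_j\tau = \bar a_j\sigma^\flat \lto^* v^\flat \lto^* v'
\]
By Lemma~\ref{lem:basic}(2) this attempt can be completed to a step, which
evaluates at least $j$ conditions. The total weight is at least $\Phi(u)$.
\end{proof}

By this lemma, cashing is available whenever the terms $\sigma^\flat(x)$ are
well-founded.

\begin{lem}\label{lem:step}
Let $u$ be consistent with $u^\flat$ well-founded, and let $u \to u'$ be a step
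of weight $c$. Then $u'$ is consistent, and there is a labeled reduction
$u^\flat \lto^* u'^\flat$ of some weight $A$ with
$A + \Phi(u') \geqslant \Phi(u) + c$.
\end{lem}

\begin{proof}
We use induction on the depth of the step. For a step in an argument of a symbol
in $\GG$, the claim follows directly from the induction hypothesis. Consider a
step $v \to v'$ in the last argument of $U^j_{\rho,R}$. The induction hypothesis
gives $v^\flat \lto^* v'^\flat$ with a weight $A'$ such that
$A' + \Phi(v') \geqslant \Phi(v) + c$. Appending this reduction to the last one
in $(*)$ shows that $u'$ is consistent and $K(u') \geqslant K(u) + A'$. Since
$u'^\flat = u^\flat$, we can take $A = 0$.

It remains to consider root steps. If a guard $E(b_i)$ holds, then the matched
term has the form $b_i\sigma$ and the repeated variables of $b_i$ have finished
values. In the cases \eqref{r3} and \eqref{r4} we extend $\sigma$ accordingly,
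so that $v = b_j\sigma$. Let
\[
Y_j = \Var(b_0,\dots,b_j) \setminus \Var(a_1,\dots,a_j)
\]
For $j \geqslant 1$ this is the disjoint union of $X_j$ and $\Var(b_j)$. So in
these two cases
\begin{equation}\tag{$\dagger$}
\Phi(u) = j\varepsilon + K(u) + \Phi_\sigma(Y_j)
\end{equation}
In the cases \eqref{r1} and \eqref{r2} we have $u = f_R(b_0\sigma)$, and
$(\dagger)$ holds with $j = 0$ if we put $K(u) = 0$.

\emph{Rules \eqref{r2} and \eqref{r4}.} Here $c = \varepsilon$, and $u'$ has
root $U^{j+1}_{\rho,R}$ and last argument $\bar a_{j+1}\sigma$. Adding an empty
reduction to $(*)$ shows that $u'$ is consistent and $K(u') \geqslant K(u)$.
Since $Y_j \subseteq \Var(a_{j+1}) \cup X_{j+1}$, we get
\[
\Phi(u') \geqslant (j+1)\varepsilon + K(u) + \Phi_\sigma(Y_j)
= \Phi(u) + \varepsilon
\]
As $u'^\flat = u^\flat$, we can take $A = 0$.

\emph{Rules \eqref{r1} and \eqref{r3}.} Here $j = k$, $c = 1+\varepsilon$, and
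$u' = \bar r\sigma$ is consistent. We cash $Y_k \setminus \Var(r)$. These
variables occur in none of $a_1,\dots,a_k,r$. As in the proof of
Lemma~\ref{lem:cash} we obtain
$u^\flat \lto^* f_R(b_0\tau) \lto \bar r\tau = u'^\flat$, where the last step is
successful. The weight satisfies
\[
A \geqslant 1 + (k+1)\varepsilon + K(u) + \Phi_\sigma(Y_k \setminus \Var(r))
\]
Together with $\Phi(u') \geqslant \Phi_\sigma(Y_k \cap \Var(r))$ and
$(\dagger)$, this gives the claim.

\emph{Rule \eqref{r5}.} Here $c = \varepsilon$, and
$u' = f_{R\setminus\{\rho\}}(b_0\sigma)$ is consistent. We cash
$X_j \setminus \Var(b_0)$, and choose $v^\flat \lto^* v'$ of weight at least
$\Phi(v)$ by Lemma~\ref{lem:cash}. The term $v$ passes an anti-test in
$\m{AT}(b_j)$, hence so do $v^\flat$ and $v'$. By Lemma~\ref{lem:tests}, $v'$
refutes $b_j$. Since $b_0\tau = b_0\sigma^\flat$, we obtain a failed step
$u^\flat \lto u'^\flat$ with
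\[
A \geqslant (j+1)\varepsilon + K(u) + \Phi(v) +
\Phi_\sigma(X_j \setminus \Var(b_0))
\]
The claim follows because
$\Phi(u') \geqslant \Phi_\sigma(X_j \cap \Var(b_0))$.

\emph{Rule \eqref{r6}.} The arguments of $u$ pass an anti-test in
$\m{AT}(b_0)$, hence so do those of $u^\flat$. By Lemma~\ref{lem:tests} there is
a $\bot$-step $u^\flat \lto u'^\flat$, of weight $\varepsilon = c$. The term
$u'$ is consistent and $\Phi(u') = \Phi(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $s \to^* u$ have weight $B$. The term $s$ is consistent, with $s^\flat = s$
and $\Phi(s) = 0$. Well-foundedness is preserved by $\lto$, so we can apply
Lemma~\ref{lem:step} to each step. We find that $u$ is consistent and that
$s \lto^* u^\flat$ with a weight $A$ such that $A + \Phi(u) \geqslant B$. By
Lemma~\ref{lem:cash} this reduction can be extended by one of weight at least
$\Phi(u)$.
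\end{proof}

\end{document}
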